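# Moderate deviations in fast Markovian environments: arbitrary semigroups, slow mixing, and sharp thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove moderate deviation principles for semilinear stochastic evolution equations in a fast Markovian environment, for every $C_0$-semigroup on a Hilbert space and every initial condition. An independent environment may mix at a polynomial or stretched exponential rate, and we find the optimal range of deviation scales. A state-dependent jump environment may have a general state space and depend on the whole slow variable. In that case the principle holds around a corrected deterministic path. The correction can be dropped at all scales under a regularity condition of order $1/4$, and this exponent is optimal.

## 1. Introduction and results

### 1.1 Setting

Let $H,H_0$ be separable real Hilbert spaces, $W$ a cylindrical Wiener process on $H_0$, and $E$ a Polish space. Let $A$ generate an arbitrary $C_0$-semigroup $S$ on $H$, and let $x_0\in H$. We study the mild solution of
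$$dX^\varepsilon_t=\big(AX^\varepsilon_t+F(X^\varepsilon_t,\zeta^\varepsilon_t)\big)dt+\sqrt\varepsilon\,G(X^\varepsilon_t,\zeta^\varepsilon_t)\,dW_t,\qquad X_0^\varepsilon=x_0,\quad t\in[0,1].$$
The maps $F:H\times E\to H$ and $G:H\times E\to L(H_0,H)$ are strongly measurable. We assume throughout that, for some $\vartheta\in[0,1)$ and all $x,y,z$ and $t\in(0,1]$,
$$\begin{gathered}|F(0,z)|\le K,\qquad |F(x,z)-F(y,z)|\le K|x-y|,\qquad \|G(x,z)\|\le K(1+|x|),\\ \|S(t)G(0,z)\|_{HS}\le Kt^{-\vartheta/2},\qquad \|S(t)(G(x,z)-G(y,z))\|_{HS}\le Kt^{-\vartheta/2}|x-y|.\end{gathered}$$

A *scale* is a function $h=h(\varepsilon)\to\infty$ such that $a:=\sqrt\varepsilon\,h\to0$. All large deviation principles (LDPs) have speed $h^2$. Let $\mathcal C$ be the space of continuous paths $[0,1]\to H$ starting at $0$, with the supremum norm $\|\cdot\|$. We write $(S*w)(t)=\int_0^tS(t-s)w(s)\,ds$ and $\mu\varphi=\int\varphi\,d\mu$. The constants $K,c>0$ may change from line to line.

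**Model A (independent environment).** Here $\zeta^\varepsilon_t=\zeta_{t/\varepsilon}$, where $\zeta$ is a càdlàg Markov process independent of $W$, with semigroup $P_u$, invariant law $\pi$ and initial law $\mu$. We assume
$$\beta(t):=\int\|P_t(z,\cdot)-\pi\|_{TV}\,\pi(dz)+\|\mu P_t-\pi\|_{TV}\le \frac{Ke^{-g(t)}}{1+t},\tag{M}$$
where $g$ is concave and nondecreasing, $g(0)=0$, and $\liminf_{t\to\infty}g(t)/\log t>0$.

**Model B (state-dependent environment).** Here $\zeta^\varepsilon$ starts anywhere and jumps with intensity $\varepsilon^{-1}q(t,X^\varepsilon_t,\zeta^\varepsilon_{t-},dz')$. Put $L_{t,x}\varphi(z)=\int(\varphi(z')-\varphi(z))\,q(t,x,z,dz')$. We assume:

* **(Q1)** $q(t,x,z,E)\le K$ and $\|q(t,x,z,\cdot)-q(t',x',z,\cdot)\|_{TV}\le K(|t-t'|+|x-x'|)$.
* **(Q2)** $L_{t,x}$ has an invariant law $\pi_{t,x}$, and $\|e^{uL_{t,x}}(z,\cdot)-\pi_{t,x}\|_{TV}\le Ke^{-cu}$.
* **(Q3)** For each $x$, the set $\{F(x,z):z\in E\}$ is relatively compact.

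Both models have unique solutions with $X^\varepsilon$ continuous, by the usual fixed point argument [2]. In Model B the jumps are constructed by thinning a marked Poisson process independent of $W$.

**The rate function.** In Model A put $\pi_{t,x}=\pi$ and $P^{t,x}_u=P_u$. In Model B put $P_u^{t,x}=e^{uL_{t,x}}$. Let $\bar F(t,x)=\pi_{t,x}F(x,\cdot)$, and let $\bar X$ solve $\bar X=S(\cdot)x_0+S*\bar F(\cdot,\bar X)$. Define
$$\pi_t=\pi_{t,\bar X_t},\qquad f_t=F(\bar X_t,\cdot)-\bar F(t,\bar X_t),\qquad U_t=\int_0^\infty P_u^{t,\bar X_t}f_t\,du,\qquad G_t=G(\bar X_t,\cdot),$$
$$C_F(t)=\pi_t(f_t\otimes U_t+U_t\otimes f_t),\qquad C(t)=C_F(t)+\pi_t(G_tG_t^*).$$
The Green–Kubo operator $C_F(t)$ is nonnegative, being a limit of covariances, and its trace is bounded in $t$. With $D$ the derivative of $\bar F$ specified in the theorems below, set
$$\mathcal I(v)=\inf\Big\{\tfrac12\|u\|_{L^2(0,1;H)}^2:\ v=S*\big(D(\cdot,v)+C^{1/2}u\big)\Big\},\qquad v\in\mathcal C.$$

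### 1.2 Previous results

Guillin [9, 10] treated finite-dimensional equations in an independent, exponentially ergodic environment. Qian [17] treated finite-dimensional equations with finite-state, state-dependent switching.

For the present equation the best results are those of Qian and Yin [18]. They assume that $A$ is negative and self-adjoint with compact resolvent, and that $F(\cdot,z)$ is continuously Gâteaux differentiable, uniformly in $z$. Their Theorem 3.5 covers Model A when $\zeta$ is exponentially ergodic and $x_0\in\mathcal D((-A)^\theta)$ with $\theta>1/2$. Their Theorem 4.4 covers Model B when $E$ is finite and the rates are uniformly positive $C^2$ functions of a finite-dimensional observation of $X^\varepsilon$.

Under subgeometric ergodicity, moderate deviations are known for time-homogeneous additive functionals [1, 5, 6, 7]. Douc, Fort and Guillin [6, §5 of the arXiv version] left open the extension to inhomogeneous functionals and to averaging. The works [8, 11, 13] on fast diffusions have different hypotheses and are not contained in our results.

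### 1.3 New results

**Theorem A.** *In Model A, suppose that for a.e. $t$ the one-sided derivatives*
$$D(t,v)=\lim_{r\downarrow0}r^{-1}\big(\bar F(t,\bar X_t+rv)-\bar F(t,\bar X_t)\big),\qquad v\in H,$$
*exist. If*
$$g(h/\sqrt\varepsilon)/h^2\to\infty,\tag{S}$$
*then $(X^\varepsilon-\bar X)/a$ satisfies the LDP in $\mathcal C$ with good rate function $\mathcal I$.*

Condition (S) gives the following ranges.

| Bound on $\beta(t)$ | Admissible scales |
|---|---|
| $Ke^{-ct}$ | all |
| $Ke^{-ct^\gamma}$, $0<\gamma<1$ | $h=o(\varepsilon^{-\gamma/(4-2\gamma)})$ |
| $Kt^{-p}$, $p>1$ | $h=o(\sqrt{\log(1/\varepsilon)})$ |

In Model B, define a deterministic path $x^\varepsilon$ and probability measures $\mu_t^\varepsilon$ by
$$x^\varepsilon_t=S(t)x_0+\int_0^tS(t-s)\,\mu_s^\varepsilon F(x_s^\varepsilon,\cdot)\,ds,\qquad \varepsilon\,\partial_t\mu^\varepsilon_t=\mu_t^\varepsilon L_{t,x_t^\varepsilon},\qquad \mu_0^\varepsilon=\pi_0.\tag{1}$$
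This system is locally Lipschitz, and $F$ has linear growth, so it has a unique solution.

For $0<\theta<1/2$, let $\mathcal K=\{x_0\}\cup\{F(\bar X_s,z):s\le1,\ z\in E\}$ and consider the condition
$$\int_0^1\sup_{y\in\mathcal K}|S(t+\delta)y-S(t)y|^2\,dt\le K\delta^{2\theta},\qquad 0<\delta\le1.\tag{R$_\theta$}$$
An analytic semigroup satisfies (R$_\theta$) for every $x_0$ and every $\theta<1/2$, because $\|S(t+\delta)-S(t)\|\le K\min(1,\delta/t)$.

**Theorem B.** *In Model B, suppose that for a.e. $t$ the limits*
$$D(t,v)=\lim_{x\to\bar X_t,\ r\downarrow0}r^{-1}\big(\bar F(t,x+rv)-\bar F(t,x)\big),\qquad v\in H,$$
*exist. Let $h$ be any scale.*

1. *We have $\|x^\varepsilon-\bar X\|\to0$, and $(X^\varepsilon-x^\varepsilon)/a$ satisfies the LDP in $\mathcal C$ with good rate function $\mathcal I$.*
2. *The process $(X^\varepsilon-\bar X)/a$ satisfies this LDP if and only if $\|x^\varepsilon-\bar X\|=o(a)$.*
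3. *Under (R$_\theta$), $\|x^\varepsilon-\bar X\|=O(\varepsilon^{2\theta})$. In particular, under (R$_{1/4}$) one may center at $\bar X$ for every scale.*

**Theorem C (sharpness).**

1. *For every $g$ as in (M) there is an instance of Model A, with $H=\mathbb R$, in which the conclusion of Theorem A holds for a scale $h$ if and only if (S) holds.*
2. *For every $\theta\in(0,1/2)$ there is a two-state instance of Model B, with smooth coefficients and unitary $S$, that satisfies (R$_\theta$) and has $\|x^\varepsilon-\bar X\|\ge c\,\varepsilon^{2\theta}/\log^2(1/\varepsilon)$ for small $\varepsilon$. If $\theta<1/4$ and $h=\varepsilon^{-\gamma}$ with $0<\gamma<\frac12-2\theta$, then $\|X^\varepsilon-\bar X\|/a\to\infty$ in probability.*

Theorems A and B contain Theorems 3.5 and 4.4 of [18]. Indeed, for their operator $A$, a path $v\in\mathcal C$ equals $S*w$ with $w\in L^2$ exactly when $v\in W^{1,2}\cap L^2(\mathcal D(A))$ and $w=\dot v-Av$. Thus $\mathcal I$ reduces to their Moore–Penrose formula.

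Theorem A removes all assumptions on the semigroup and on $x_0$, the exponential ergodicity, and the differentiability of $F(\cdot,z)$. It also answers the averaging question of [6] under (M). Theorem C(2) shows that the assumption on $A$ cannot simply be deleted from [18, Theorem 4.4].

For example, both theorems apply to the wave equation $\partial_t^2u=\partial_\xi^2u+f(u,\zeta^\varepsilon)+\sqrt\varepsilon\,\sigma(u,\zeta^\varepsilon)\dot W$ on $(0,1)$ with Dirichlet conditions and space-time white noise, subject to their hypotheses on the environment and on $\bar F$. Take $H=L^2\times H^{-1}$, with $f,\sigma$ Lipschitz in $u$ and bounded at $u=0$, uniformly in $z$. The conditions on $G$ hold because multiplication by $b\in L^2$ is Hilbert–Schmidt from $L^2$ to $H^{-1}$, with norm at most $K|b|_{L^2}$.

**Method.** We approximate the forcing by the environment with a martingale that takes values in $L^1(0,1;H)$. The approximation is made before the semigroup is applied, so it needs no time regularity. Dyadic chaining then replaces the spectral Galerkin approximation of [18].

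We use Nummelin's splitting [14], the Banach algebra method of renewal theory, and Fuk–Nagaev truncation. Running a Doob martingale along return times is an idea we take from Dedecker and Gouëzel [3]. The Poisson equation plays the same role in Model B as in [17, 18].

## 2. A general criterion

Write $Y^\varepsilon\approx \tilde Y^\varepsilon$ if $h^{-2}\log\mathbb P(|Y^\varepsilon-\tilde Y^\varepsilon|>r)\to-\infty$ for every $r>0$, in the relevant norm. This relation preserves LDPs with good rate functions [4, Theorem 4.2.13].

### 2.1 Martingale estimates

Write $Y\in\mathcal M(b,V)$ if $Y$ is the terminal value of a Hilbert-valued martingale $M$ with $M_0=0$, jumps bounded by $bh^{-2}$, and $h^2\langle M\rangle_\infty=V$. Here $\langle M\rangle$ is the scalar predictable quadratic variation. The filtration is arbitrary, and time may be discrete or continuous.

The next lemma is standard; compare Pinelis [15] and Puhalskii [16].

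**Lemma 1.** *Let $Y\in\mathcal M(b,V)$.*

(a) *If $\lambda>0$ and $\lambda b\le1$, then $\mathbb P(|Y|\ge r,\ V\le v)\le2\exp(-h^2(\lambda r-2\lambda^2v))$.*

(b) *If $Y$ is real, $b\to0$, $V\le K$ and $V\approx\sigma^2$ for a constant $\sigma^2$, then $Y$ satisfies the LDP with rate $y\mapsto\sup_\lambda(\lambda y-\lambda^2\sigma^2/2)$.*

*Proof.* (a) The function $\Phi(x)=\cosh(\lambda h^2|x|)$ has Hessian of norm at most $\lambda^2h^4\Phi(x)$. Also $\Phi(x+y)\le e\Phi(x)$ for $|y|\le bh^{-2}$. By Itô's formula, $\Phi(M)\exp(-2\lambda^2h^4\langle M\rangle)$ is a supermartingale. Apply Markov's inequality.

(b) Fix $\lambda\in\mathbb R$. Let $\Lambda\ge0$ be the exponential compensator of $\lambda h^2M$, so that $\mathcal E=\exp(\lambda h^2M-\Lambda)$ is a local martingale. The jumps of $\lambda h^2M$ tend to $0$ uniformly. Taylor's formula therefore gives $\Lambda_\infty=(1+o(1))\lambda^2h^2V/2$, with a uniform $o(1)$.

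The same fact for $2\lambda$ shows that $e^{\lambda h^2M}$ and $\mathcal E$ have second moments at most $e^{Kh^2}$ at all stopping times. Hence $\mathbb E\mathcal E_\infty=1$. By Cauchy–Schwarz, the event $\{|V-\sigma^2|>\delta\}$ contributes superexponentially little to both $\mathbb E\mathcal E_\infty$ and $\mathbb Ee^{\lambda h^2Y}$. It follows that $h^{-2}\log\mathbb Ee^{\lambda h^2Y}\to\lambda^2\sigma^2/2$, and the Gärtner–Ellis theorem applies. ∎

For $y\in\mathcal C$ and $I=[s,t]$, put $y_I=y(t)-S(t-s)y(s)$. Let $t_p=2^{-p}\lfloor2^pt\rfloor$, and set $w_p(y)=\sup_t|y_{[t_p,t]}|$ and $w_\infty=0$.

**Lemma 2.** *Let $Y^\varepsilon$ be random elements of $\mathcal C$, let $\gamma>0$, and let $p_\varepsilon\to\infty$, with $p_\varepsilon=\infty$ allowed. Suppose that $w_{p_\varepsilon}(Y^\varepsilon)\approx0$. Suppose also that for every dyadic interval $I$ with $|I|\ge2^{-p_\varepsilon}$ we have $Y_I^\varepsilon\in\mathcal M(b,V)$ with $b,V\le K|I|^\gamma$. Then*
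$$\lim_{p\to\infty}\limsup_{\varepsilon\to0}h^{-2}\log\mathbb P(w_p(Y^\varepsilon)>r)=-\infty\qquad(r>0).\tag{2}$$
*Moreover $\delta_\varepsilon Y^\varepsilon\approx0$ for any numbers $\delta_\varepsilon\to0$.*

*Proof.* For $p<n$,
$$y_{[t_p,t]}=\sum_{j=p+1}^nS(t-t_j)\,y_{[t_{j-1},t_j]}+y_{[t_n,t]}.$$
Each $[t_{j-1},t_j]$ is a point or a dyadic interval of length $2^{-j}$. Also $w_n(y)\to0$ as $n\to\infty$, because $y$ is continuous. Hence
$$w_p(Y^\varepsilon)\le K\sum_{p<j\le p_\varepsilon}\max_{|I|=2^{-j}}|Y^\varepsilon_I|+w_{p_\varepsilon}(Y^\varepsilon).$$
By Lemma 1(a) with $\lambda=2^{j\gamma/2}/K$, the $j$th maximum exceeds $2^{-j\gamma/4}$ with probability at most $2^{j+1}\exp(-h^2(2^{j\gamma/4}-2)/K)$. Summing over $j>p$ proves (2).

The last claim follows from (2), Lemma 1(a), and the bound $\|y\|\le w_p(y)+K\sum_{|I|=2^{-p}}|y_I|$. ∎

### 2.2 The driving noise

Let $H'$ denote any separable Hilbert space. A *test function* is a piecewise strongly continuous map $\Psi:[0,1]\to L(H,H')$ with $\|\Psi_s\|\le1$. Other bounded $\Psi$ are handled by scaling.

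In each model we will verify the following law of large numbers.

* **(L)** For all uniformly bounded, deterministic, measurable $\varphi^\varepsilon:[0,1]\times E\to H'$, we have $\int_0^1(\varphi^\varepsilon_s(\zeta_s^\varepsilon)-\pi_s\varphi_s^\varepsilon)\,ds\approx0$.

We will also construct random elements $m^\varepsilon$ of $L^1(0,1;H)$ with the following properties, for some $\kappa\in(0,1]$.

* **(N1)** $\sup_{|I|\le a^2}\int_I|m^\varepsilon|\,ds\approx0$, where $I$ ranges over intervals.
* **(N2)** For every test function, $\int\Psi m^\varepsilon ds\in\mathcal M(Ka^\kappa,V^\varepsilon(\Psi))$. If $\Psi$ vanishes outside an interval $I$, then $V^\varepsilon(\Psi)\le K(|I|+a)$. The constant does not depend on $\Psi$ or $I$.
* **(N3)** For each fixed test function, $V^\varepsilon(\Psi)\approx\int_0^1\operatorname{tr}(\Psi C_F\Psi^*)\,ds$.
* **(N4)** For $H'=\mathbb R$,
$$\int\Psi m^\varepsilon ds+h^{-1}\!\int\Psi_sG_s(\zeta_s^\varepsilon)\,dW_s\in\mathcal M\Big(Ka^\kappa,\ V^\varepsilon(\Psi)+\int\|\Psi_sG_s(\zeta^\varepsilon_s)\|^2ds\Big).$$

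Put $Z^\varepsilon(t)=h^{-1}\int_0^tS(t-s)G_s(\zeta_s^\varepsilon)\,dW_s$. It has a continuous version by the factorization method [2].

**Proposition 3.** *Under (L) and (N1)–(N4), $R^\varepsilon=S*m^\varepsilon+Z^\varepsilon$ satisfies the LDP in $\mathcal C$ with good rate function*
$$J(y)=\inf\{\tfrac12\|u\|_{L^2}^2:\Gamma u=y\},\qquad \Gamma u=S*(C^{1/2}u).$$

*Proof.* It suffices to show that every sequence $\varepsilon\to0$ has a subsequence along which this LDP holds.

*Exponential tightness.* Lemma 2 applies to $Z^\varepsilon$ with $\gamma=1-\vartheta$ and $p_\varepsilon=\infty$. By (N1) and (N2), it applies to $S*m^\varepsilon$ with $\gamma=\kappa/2$ and $2^{-p_\varepsilon}\in(a^2/2,a^2]$. So $R^\varepsilon$ satisfies (2).

Let $\Pi_n$ be finite-rank orthogonal projections increasing to the identity, and fix $t$. Both $(1-\Pi_n)(S*m^\varepsilon)(t)$ and $(1-\Pi_n)Z^\varepsilon(t)$ lie in classes $\mathcal M(o(1),V)$. Respectively,
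$$V\approx\int_0^t\|(1-\Pi_n)S(t-s)C_F(s)^{1/2}\|_{HS}^2\,ds,\qquad V\approx\int_0^t\pi_s\|(1-\Pi_n)S(t-s)G_s\|_{HS}^2\,ds.$$
The first relation is (N3). The second follows from (L) on $[0,t-\delta]$, since $[t-\delta,t]$ contributes at most $K\delta^{1-\vartheta}$.

Both integrals tend to $0$ as $n\to\infty$. Lemma 1(a), with $\lambda$ arbitrarily large, gives
$$\lim_n\limsup_\varepsilon h^{-2}\log\mathbb P(|(1-\Pi_n)R^\varepsilon(t)|>r)=-\infty.$$
It also gives $\lim_{\rho\to\infty}\limsup_\varepsilon h^{-2}\log\mathbb P(|R^\varepsilon(t)|>\rho)=-\infty$.

Given $r,\Lambda>0$, choose $p$ and then $n,\rho$ large. For small $\varepsilon$, outside an event of probability $e^{-\Lambda h^2}$, the path $R^\varepsilon$ is within $r$ of a function $t\mapsto S(t-t_p)y_{t_p}$ whose coefficients lie in the $\rho$-ball of $\operatorname{Ran}\Pi_n$. These functions form a totally bounded set. Since $\mathcal C$ is Polish, the sequence $R^\varepsilon$ is exponentially tight. By [4, Lemma 4.1.23], a subsequence satisfies an LDP with some good rate function $J'$.

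*Identification.* Let $\ell(y)=\sum_i\langle y(s_i),e_i\rangle$ be a finite sum, and put $\psi(s)=\sum_i1_{s\le s_i}S(s_i-s)^*e_i$. Then $\Gamma^*\ell=C^{1/2}\psi$. By (N2)–(N4) and (L), Lemma 1(b) applies to $\ell(R^\varepsilon)$ with $\sigma^2=\|\Gamma^*\ell\|^2$. The contraction principle gives
$$\inf\{J'(y):\ell(y)=r\}=\sup_\lambda\big(\lambda r-\tfrac12\lambda^2\|\Gamma^*\ell\|^2\big).\tag{3}$$

Thus $J'(y)\ge\sup_\ell(\ell(y)-\frac12\|\Gamma^*\ell\|^2)$. If $J'(y)<\infty$, this says that $\Gamma^*\ell\mapsto\ell(y)$ is a well-defined functional of norm at most $\sqrt{2J'(y)}$. Its Riesz representative $u$ satisfies $\Gamma u=y$, because the functionals $\ell$ separate points. Hence $J\le J'$.

Conversely, let $u=\Gamma^*\ell$. By (3) and the goodness of $J'$, some $y$ has $\ell(y)=\|u\|^2$ and $J'(y)=\frac12\|u\|^2$. Then $y=\Gamma u'$ with $\|u'\|\le\|u\|$ and $\langle u',u\rangle=\|u\|^2$, so $u'=u$. Therefore $J'(\Gamma u)\le\frac12\|u\|^2$. The vectors $\Gamma^*\ell$ are dense in $(\ker\Gamma)^\perp$, so lower semicontinuity gives $J'\le J$. ∎

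### 2.3 The nonlinear equation

**Proposition 4.** *Assume (L) and (N1)–(N4). Let $B^\varepsilon(s,v,z)$ be deterministic, measurable, $K$-Lipschitz in $v$, and zero at $v=0$. Suppose that $\pi_sB^\varepsilon(s,v,\cdot)\to D(s,v)$ for a.e. $s$ and all $v$. If*
$$\eta^\varepsilon=R^\varepsilon+S*B^\varepsilon(\cdot,\eta^\varepsilon,\zeta^\varepsilon)+e^\varepsilon,\qquad\|e^\varepsilon\|\le e_0^\varepsilon+o(1)\|\eta^\varepsilon\|,\qquad e_0^\varepsilon\approx0,$$
*with a deterministic $o(1)$, then $\eta^\varepsilon$ satisfies the LDP with good rate function $\mathcal I$.*

*Proof.* The map $D(s,\cdot)$ is $K$-Lipschitz. So the solution map $\mathcal T:y\mapsto v$ of $v=y+S*D(\cdot,v)$ is Lipschitz on $\mathcal C$. By contraction, $\mathcal T(R^\varepsilon)$ satisfies the LDP with good rate function $\mathcal I$. We show that $\eta^\varepsilon\approx\mathcal T(R^\varepsilon)$.

For fixed $v\in\mathcal C$, put $Y_v=S*(B^\varepsilon(\cdot,v,\zeta^\varepsilon)-D(\cdot,v))$. By (L) and dominated convergence, $Y_v(t)\approx0$ for each $t$. Since $w_p(Y_v)\le K\|v\|2^{-p}$, it follows that $Y_v\approx0$ in $\mathcal C$.

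Cover $\{J\le\Lambda\}$ by finitely many open $\delta$-balls with centers $y_i$, and put $v_i=\mathcal T(y_i)$. Suppose that $R^\varepsilon$ lies in the $i$th ball. For small $\varepsilon$, Gronwall's inequality gives
$$\|\eta^\varepsilon-v_i\|\le K\big(\delta+\|Y_{v_i}\|+e_0^\varepsilon+o(1)\|v_i\|\big),\qquad\|\mathcal T(R^\varepsilon)-v_i\|\le K\delta,$$
with $K$ independent of $\delta$ and $\Lambda$. The LDP upper bound for $R^\varepsilon$ on the complement of the balls now yields
$$\limsup_\varepsilon h^{-2}\log\mathbb P(\|\eta^\varepsilon-\mathcal T(R^\varepsilon)\|>3K\delta)\le-\Lambda.$$
Both $\delta$ and $\Lambda$ are arbitrary. ∎

### 2.4 Localization

In Model A put $x^\varepsilon=\bar X$ and $\mu^\varepsilon_s=\pi$. In Model B use (1); we show in §4.1 that $x^\varepsilon\to\bar X$. Let $\eta^\varepsilon=(X^\varepsilon-x^\varepsilon)/a$, and let $\hat v$ denote the projection of $v\in H$ onto the closed ball of radius $a^{-1/2}$.

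Modify the system by evaluating $F$, $G$ and $q$ at $\hat X=x^\varepsilon+a\hat\eta^\varepsilon$ instead of $X^\varepsilon$. The two systems agree until $|\eta^\varepsilon|$ reaches $a^{-1/2}$. If the modified $\eta^\varepsilon$ satisfies an LDP with a good rate function, this event has superexponentially small probability. It therefore suffices to treat the modified system, and we do so from now on.

We have $|\hat X-\bar X|\le\delta_\varepsilon:=\sqrt a+\|x^\varepsilon-\bar X\|\to0$. Apply the last claim of Lemma 2 to the stochastic convolution with integrand $(h\delta_\varepsilon)^{-1}(G(\hat X,\zeta^\varepsilon)-G(\bar X,\zeta^\varepsilon))$. This gives
$$\eta^\varepsilon=a^{-1}S*\big(F(x^\varepsilon,\zeta^\varepsilon)-\mu^\varepsilon F(x^\varepsilon,\cdot)\big)+S*B_0^\varepsilon(\cdot,\eta^\varepsilon,\zeta^\varepsilon)+Z^\varepsilon+e^\varepsilon,\qquad e^\varepsilon\approx0,\tag{4}$$
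where $B_0^\varepsilon(s,v,z)=a^{-1}\big(F(x_s^\varepsilon+a\hat v,z)-F(x_s^\varepsilon,z)\big)$.

## 3. Proof of Theorem A

By hypothesis, $\pi B_0^\varepsilon(s,v,\cdot)\to D(s,v)$. In view of (4) and Proposition 4, it suffices to prove (L) and to construct $m^\varepsilon$ satisfying (N1)–(N4) with
$$m^\varepsilon\approx a^{-1}f_\cdot(\zeta^\varepsilon_\cdot)\quad\text{in }L^1(0,1;H).$$
Put $T=h/\sqrt\varepsilon=a/\varepsilon$. By concavity, $g$ is subadditive and $g(rt)\ge rg(t)$ for $0\le r\le1$.

### 3.1 Reduction to the stationary case

By (S), we can choose $r_\varepsilon\to0$ with $r_\varepsilon g(T)/h^2\to\infty$. By (M), $\|\mu P_{r_\varepsilon T}-\pi\|_{TV}\le Ke^{-r_\varepsilon g(T)}$. Hence $\zeta$ can be coupled, independently of $W$, with a stationary copy that agrees with it after time $r_\varepsilon T$, outside an event of superexponentially small probability.

Off that event, passing to the copy changes $a^{-1}\varphi_\cdot(\zeta_\cdot^\varepsilon)$ by at most $2r_\varepsilon\sup|\varphi|$ in $L^1$. So in the rest of this section we may take $\zeta$ stationary.

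### 3.2 Regeneration

By (M), the function $\sum_je^{g(j)/2}\|P_j(z,\cdot)-\pi\|_{TV}$ is $\pi$-integrable. It is therefore bounded on a set $E_0$ with $\pi(E_0)>0$. From every $z\in E_0$, the unit skeleton reaches each set of positive $\pi$-measure with positive probability.

Under this condition, the small set theorem [12, Theorem 5.2.1] gives $n_0\ge1$, $\delta_0>0$ and $E_1\subset E_0$ with $\pi(E_1)>0$, such that
$$P_{n_0}(z,\cdot)\ge\delta_01_{E_1}(z)\,\nu,\qquad\nu=\pi(\,\cdot\mid E_1).$$
The sequence $\alpha_j=\|\nu P_{jn_0}-\pi\|_{TV}$ is nonincreasing, and $\sum_je^{g(j)/2}\alpha_j<\infty$.

Let $\varrho(z,z')\in[0,1]$ be a jointly measurable density of $\delta_01_{E_1}(z)\nu(dz')$ with respect to $P_{n_0}(z,dz')$. Take independent uniform variables $\xi_j$ on $[0,1]$, independent of everything else, and put
$$\chi_j=1\{\xi_j\le\varrho(\zeta_{jn_0},\zeta_{(j+1)n_0})\},\qquad\Theta_j=(\zeta_{jn_0+\cdot},\xi_{j+\cdot}),\qquad\mathcal H_j=\sigma(\zeta_u,\,u\le jn_0;\ \chi_0,\dots,\chi_j).$$
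For bounded $\Phi$ we have $\mathbb E_z[\chi_0\Phi(\Theta_1)]=\delta_01_{E_1}(z)\mathbb E_\nu\Phi(\Theta_0)$. The Markov property then gives:

**(Reg)** On $\{\chi_j=1\}$, conditionally on $\mathcal H_j$, the law of $\Theta_j$ depends only on $\zeta_{jn_0}$, and $\Theta_{j+1}$ has law $\mathbb P_\nu$.

Let $\sigma_0<\sigma_1<\cdots$ be the indices $j$ with $\chi_j=1$. Put $\mathcal G_k=\mathcal H_{\sigma_k}$ and $\tau_k=\sigma_k-\sigma_{k-1}$. By (Reg), $\tau_k$ is independent of $\mathcal G_{k-1}$. Its law is that of $\tau:=\sigma_0+1$ under $\mathbb P_\nu$.

**Lemma 5.** *There is $c_0>0$ such that $\mathbb E[\tau^2e^{2c_0g(\tau)}]<\infty$ and $\mathbb E[\sigma_0+e^{c_0g(\sigma_0)}]<\infty$.*

*Proof.* The renewal sequence of $\tau$ is $u_0=1$ and $u_j=\delta_0\nu P_{(j-1)n_0}(E_1)$ for $j\ge1$. With $u=\delta_0\pi(E_1)>0$, we have $|u_j-u|\le\alpha_{j-1}$. Put
$$Q(s)=\sum_{j\ge0}\mathbb P(\tau>j)s^j,\qquad\Xi(s)=\sum_{j\ge0}(u_j-u)s^j,\qquad Q^\sharp(s)=u+(1-s)\Xi(s).$$
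The renewal equation reads $QQ^\sharp=1$. Letting $s\uparrow1$ gives $\mathbb E\tau=1/u<\infty$.

The norms $\|\sum b_js^j\|_c=\sum|b_j|e^{cg(j)}$ are submultiplicative, and $\Xi$ and $Q^\sharp$ have finite norm for $c\le1/2$. Since $\|Q\|_0<\infty$, some polynomial $Q_0$ satisfies $\|1-Q_0Q^\sharp\|_0<1$. By dominated convergence, $\|1-Q_0Q^\sharp\|_c<1$ for some $c\in(0,1/2]$. Hence $Q=Q_0\sum_k(1-Q_0Q^\sharp)^k$ has finite $c$-norm.

So does $Q\Xi/u=(Q(1)-Q(s))/(1-s)$, whose coefficients are $\mathbb E(\tau-j-1)^+$. Keeping only the terms with $\tau/4\le j\le\tau/2$ gives $\mathbb E[\tau^2e^{cg(\tau)/4}]<\infty$.

Finally, by stationarity,
$$\mathbb P(\sigma_0=j)=\mathbb P(\chi_0=1,\ \chi_1=\dots=\chi_j=0)=u\,\mathbb P(\tau>j).$$
These probabilities sum to one. The claims follow with $c_0=c/8$. ∎

### 3.3 An $L^1$-valued martingale

Put $\varepsilon'=n_0\varepsilon$ and $N=\lceil1/\varepsilon'\rceil$. Call an $H'$-valued process $y$ on $[0,1]$ *local* if:

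* $|y(s)|\le1$ and $\mathbb Ey(s)=0$ for all $s$;
* for $s\in[j\varepsilon',(j+1)\varepsilon')$, $y(s)$ is a measurable function of $s$, $\chi_j$ and $\zeta|_{[jn_0,(j+1)n_0]}$.

The process may depend on $\varepsilon$. The estimates of this subsection are uniform over local processes.

Regard $y$ as a random element of $L^1(0,1;H')$. Put $y_k=\mathbb E[y\mid\mathcal G_k]$ and $d_k=y_k-y_{k-1}$. Since $\sigma_N\ge N$, we have $y_N=y$.

Write $v=s/\varepsilon'$. Then $y_k(s)=y(s)$ for $v<\sigma_k$. For $v\ge\sigma_k$, (Reg) gives $|y_k(s)|\le\bar\alpha(v-\sigma_k)$, where $\bar\alpha(r)=2$ for $r<1$ and $\bar\alpha(r)=\alpha_{\lfloor r\rfloor-1}$ for $r\ge1$. The function $\bar\alpha$ is nonincreasing and integrable on $[0,\infty)$. Therefore
$$|d_k(s)|\le2\cdot1_{v\ge\sigma_{k-1}}\,\bar\alpha((v-\sigma_k)^+),\qquad\|d_k\|_{L^1}\le K\varepsilon\tau_k,\qquad\|y_0\|_{L^1}\le K\varepsilon(1+\sigma_0).\tag{5}$$

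Let $\tau_*=a^{\kappa-1}$. Since $g$ grows at least logarithmically, we can fix $\kappa\in(0,1)$ so small that
$$\delta_*:=\mathbb E[\tau e^{c_0g(\tau)};\tau>\tau_*]\le K\tau_*^{-1}e^{-c_0g(\tau_*)}=o(a).$$
In particular $N\delta_*=o(T)$. Define
$$\tilde d_k=d_k1_{\tau_k\le\tau_*}-\mathbb E[d_k1_{\tau_k\le\tau_*}\mid\mathcal G_{k-1}],\qquad m^\varepsilon[y]=a^{-1}\sum_{k=1}^N\tilde d_k.$$

**The approximation.** We claim that
$$m^\varepsilon[y]\approx a^{-1}y\quad\text{in }L^1.\tag{6}$$
By (5), the $L^1$ distance is at most
$$\frac KT\Big(1+\sigma_0+N\delta_*+\sum_{k\le N}\tau_k1_{\tau_k>\tau_*}\Big).$$
Let $0<r\le1$. Lemma 5 and $N\le KT^2$ give
$$\mathbb P(\sigma_0>rT)\le Ke^{-c_0rg(T)},\qquad\mathbb P\Big(\max_{k\le N}\tau_k>T\Big)\le Ke^{-c_0g(T)}.$$
Put $\lambda=c_0g(T)/T$. For $\tau\le T$ we have $\lambda\tau\le c_0g(\tau)$, so $\mathbb E\exp(\lambda\tau1_{\tau_*<\tau\le T})\le1+\lambda\delta_*$. Hence
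$$\mathbb P\Big(\sum_{k\le N}\tau_k1_{\tau_*<\tau_k\le T}>rT\Big)\le e^{-\lambda(rT-N\delta_*)}=e^{-c_0(r-o(1))g(T)}.$$
By (S), these three bounds prove (6). Since $|y|\le1$, (N1) follows.

**Property (N2).** The increments $a^{-1}\int\Psi\tilde d_k$ are bounded by $K\varepsilon\tau_*/a=Ka^\kappa h^{-2}$. If $\Psi$ vanishes outside $I=[\varepsilon'v_1,\varepsilon'v_2]$, then
$$V^\varepsilon(\Psi)=\frac1\varepsilon\sum_{k\le N}\mathbb E\Big[\Big|\int\Psi\tilde d_k\Big|^2\Bigm|\mathcal G_{k-1}\Big]\le\frac1\varepsilon\sum_{k\le N}\mathbb E\big[\|1_Id_k\|_{L^1}^21_{\tau_k\le\tau_*}\bigm|\mathcal G_{k-1}\big].$$
We split the last sum according to the position of $\sigma_{k-1}$.

* The terms with $\sigma_{k-1}\ge v_2$ vanish.
* At most $v_2-v_1+\tau_*+1$ terms have $\sigma_{k-1}\in[v_1-\tau_*,v_2)$. Each is at most $K\varepsilon^2\mathbb E\tau^2$.
* If $\sigma_{k-1}<v_1-\tau_*$ and $\tau_k\le\tau_*$, then (5) gives $\|1_Id_k\|_{L^1}\le2\varepsilon'\int_{v_1}^{v_2}\bar\alpha(v-\sigma_{k-1}-\tau_*)\,dv$. Each of these bounds is $\mathcal G_{k-1}$-measurable and at most $K\varepsilon$. Their sum is at most $K|I|$, because the $\sigma_{k-1}$ are distinct integers.

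Thus $V^\varepsilon(\Psi)\le K(|I|+\varepsilon\tau_*)\le K(|I|+a)$, which is (N2).

**Property (L).** Take $\Psi$ to be the identity of $H'$ in the preceding estimate. Lemma 1(a) gives $a\int m^\varepsilon[y]\,ds\approx0$. By (6),
$$\int_0^1y(s)\,ds\approx0\quad\text{for every family of local processes.}\tag{7}$$
This contains (L).

### 3.4 The covariance

Now take $y(s)=f_s(\zeta_{s/\varepsilon})$, which is local up to a constant factor, and put $m^\varepsilon=m^\varepsilon[y]$. The martingale is built from variables independent of $W$. To obtain (N4), run it first, then reveal the rest of the environment, and then run the stochastic integral.

It remains to prove (N3). Define $V_0$ like $V^\varepsilon(\Psi)$, with $d_k$ in place of $\tilde d_k$. By (5), $V_0\le K$ and
$$\big|V_0^{1/2}-V^\varepsilon(\Psi)^{1/2}\big|^2\le K\,\mathbb E[\tau^2;\tau>\tau_*]\to0.$$

By (Reg), the restriction of $y_k$ to $s\ge\varepsilon'\sigma_k$ is a function of $(\sigma_k,\zeta_{n_0\sigma_k})$, and this function does not depend on $k$. So on $\{\sigma_{k-1}=j\}$, the increment $d_k$ is a function of $j$ and $\Theta_j$ only. It vanishes if $j\ge N$. Applying (Reg) again gives
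$$V_0=\varepsilon\sum_{j<N}\chi_j\,\phi_j(\zeta_{jn_0})$$
for deterministic functions $0\le\phi_j\le K$. Up to an error $O(\varepsilon)$, $V_0-\mathbb EV_0$ is therefore a constant multiple of the integral of a local process. By (7), $V_0\approx\mathbb EV_0$.

By orthogonality of martingale increments,
$$\mathbb EV_0=\varepsilon^{-1}\mathbb E\Big|\int\Psi y\Big|^2-\varepsilon^{-1}\mathbb E\Big|\int\Psi y_0\Big|^2.$$
The second term is at most $K\mathbb E[(1+\sigma_0)\min(1,\varepsilon(1+\sigma_0))]$, which tends to $0$. The first term equals
$$2\int_0^1\int_0^{(1-s)/\varepsilon}\pi\big\langle\Psi_sf_s,\ \Psi_{s+\varepsilon u}P_uf_{s+\varepsilon u}\big\rangle\,du\,ds.$$
The integrand is bounded by the integrable function $K\beta(u)$, and $s\mapsto f_s$ is continuous in the supremum norm. By dominated convergence, the limit is
$$2\int_0^1\pi\langle\Psi_sf_s,\Psi_sU_s\rangle\,ds=\int_0^1\operatorname{tr}(\Psi C_F\Psi^*)\,ds.$$
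This proves (N3) and Theorem A. ∎

## 4. Proof of Theorem B

Write $L_s=L_{s,\bar X_s}$ and $\operatorname{osc}\varphi=\sup_{z,z'}|\varphi(z)-\varphi(z')|$. We take $\varepsilon$ small throughout.

Let $L,L'$ be two of the generators $L_{t,x}$, with invariant laws $\pi,\pi'$. For bounded $\varphi$, the function $U=\int_0^\infty(e^{uL}\varphi-\pi\varphi)\,du$ is bounded by (Q2), and it solves $-LU=\varphi-\pi\varphi$. Hence
$$\pi'\varphi-\pi\varphi=\pi'(L'-L)U.\tag{8}$$
In particular, $\pi_{t,x}$ is Lipschitz in total variation. So $\bar F$ is locally Lipschitz with linear growth, and $\bar X$ is well defined.

### 4.1 Slowly varying chains

Let $y^\varepsilon$ be deterministic continuous paths converging uniformly to $\bar X$. Extend $L_{s,y_s^\varepsilon}$, $L_s$ and $\pi_s$ to $s\in\mathbb R$ by their values at $0$ and $1$. Let $P_{r,s}$ be the transition operators of the chain with generator $\varepsilon^{-1}L_{s,y^\varepsilon_s}$.

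For two families of generators, Duhamel's formula reads
$$P'_{r,s}-P''_{r,s}=\varepsilon^{-1}\int_r^sP'_{r,v}(L'_v-L''_v)P''_{v,s}\,dv.\tag{9}$$
Comparing with the generator frozen at time $r$ gives
$$\sup_r\|P_{r,r+\varepsilon u}-e^{uL_r}\|\to0,\quad\text{locally uniformly in }u\ge0.\tag{10}$$
By (Q2) and (10), there is a fixed $u_0$ such that each $P_{r,r+\varepsilon u_0}$ contracts oscillations by a factor $1/2$. Hence
$$\operatorname{osc}(P_{r,s}\varphi)\le Ke^{-c(s-r)/\varepsilon}\operatorname{osc}\varphi.\tag{11}$$
Also by (Q2) and (10), $\sup_z\|P_{0,s}(z,\cdot)-\pi_s\|_{TV}\to0$ for each $s>0$.

Write $\bar P$ for these operators when $y^\varepsilon=\bar X$. Put $\bar\mu_s=\pi_0\bar P_{0,s}$ and $b^\varepsilon=S*(\bar\mu_\cdot f_\cdot)$. Since $\pi_sf_s=0$, we have $\|b^\varepsilon\|\to0$.

By (9), and by (11) for $\bar P$, we have $\|\mu_s^\varepsilon-\bar\mu_s\|_{TV}\le K\sup_{r\le s}|x_r^\varepsilon-\bar X_r|$. Moreover,
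$$x^\varepsilon-\bar X=S*\big[\mu^\varepsilon(F(x^\varepsilon,\cdot)-F(\bar X,\cdot))+(\mu^\varepsilon-\bar\mu)F(\bar X,\cdot)\big]+b^\varepsilon.$$
Gronwall's inequality gives
$$\|x^\varepsilon-\bar X\|\le K\|b^\varepsilon\|\to0.\tag{12}$$

### 4.2 Parts 1 and 2

Now let $P_{r,s}$ correspond to $y^\varepsilon=x^\varepsilon$. Let $\tilde{\mathcal N}$ be the compensated jump measure of $\zeta^\varepsilon$ in the modified system of §2.4. For bounded deterministic $\varphi$, Dynkin's formula for $r\mapsto P_{r,s}\varphi_s(\zeta_r^\varepsilon)$ gives
$$\varphi_s(\zeta_s^\varepsilon)=P_{0,s}\varphi_s(\zeta_0^\varepsilon)+a\,m^\varepsilon[\varphi](s)+\frac1\varepsilon\int_0^s(L_{r,\hat X_r}-L_{r,x_r^\varepsilon})P_{r,s}\varphi_s(\zeta_r^\varepsilon)\,dr,\tag{13}$$
where
$$m^\varepsilon[\varphi](s)=\frac1a\int_{(0,s]\times E}\big(P_{r,s}\varphi_s(z')-P_{r,s}\varphi_s(\zeta^\varepsilon_{r-})\big)\,\tilde{\mathcal N}(dr,dz').$$
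By (Q1) and (11), the last term in (13) is $O(\sqrt a)$. In particular $|m^\varepsilon[\varphi]|\le K/a$, which gives (N1).

**Properties (N2), (N4) and (L).** For a test function $\Psi$, put $k_r^\Psi=\varepsilon^{-1}\int_r^1\Psi_sP_{r,s}\varphi_s\,ds$. By Fubini's theorem,
$$\int\Psi\,m^\varepsilon[\varphi]\,ds=\frac\varepsilon a\int\big(k_r^\Psi(z')-k_r^\Psi(\zeta_{r-}^\varepsilon)\big)\,\tilde{\mathcal N}(dr,dz').$$
The normalized bracket of this martingale is
$$V^\varepsilon(\Psi)=\int_0^1\!\!\int_E|k_r^\Psi(z')-k_r^\Psi(\zeta_r^\varepsilon)|^2\,q(r,\hat X_r,\zeta_r^\varepsilon,dz')\,dr.$$
If $\Psi$ vanishes outside $I$, then (11) gives $\operatorname{osc}k_r^\Psi\le K$ and $\int_0^1\operatorname{osc}k_r^\Psi\,dr\le K|I|$. This proves (N2) with $\kappa=1$. The martingale is purely discontinuous, so it is orthogonal to Wiener integrals, and (N4) holds.

Lemma 1(a) gives $a\int m^\varepsilon[\varphi]\,ds\approx0$, for any uniformly bounded $H'$-valued $\varphi=\varphi^\varepsilon$. Integrating (13) over $s$ now proves (L).

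**Property (N3).** From now on take $\varphi_s=F(x_s^\varepsilon,\cdot)$ and $m^\varepsilon=m^\varepsilon[\varphi]$. Then
$$k_r^\Psi=\int_0^{(1-r)/\varepsilon}\Psi_{r+\varepsilon u}\,P_{r,r+\varepsilon u}\varphi_{r+\varepsilon u}\,du.$$
By (11), the part $u>u_1$ has oscillation at most $Ke^{-cu_1}$. For $u\le u_1$, (10) and (12) show that $P_{r,r+\varepsilon u}\varphi_{r+\varepsilon u}-e^{uL_r}F(\bar X_r,\cdot)\to0$, uniformly in $r$, $u$ and $z$.

The function $e^{uL_r}F(\bar X_r,\cdot)$ differs from $e^{uL_r}f_r$ by a constant. Its values lie in the closed convex hull of $\mathcal K$. This hull is compact, by (Q3) and the Lipschitz property of $F$. Since bounded strong convergence of operators is uniform on compact sets,
$$\operatorname{osc}(k_r^\Psi-\Psi_rU_r)\to0\quad\text{for a.e. }r.\tag{14}$$
For $\Psi_s=1_{s\le t}S(t-s)$, the same argument gives, uniformly in $0\le r\le t\le1$,
$$\operatorname{osc}\big(k_r^\Psi-S(t-r)U_r\big)\le o(1)+Ke^{-c(t-r)/\varepsilon}.\tag{15}$$

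By (14), (Q1) and (L),
$$V^\varepsilon(\Psi)\approx\int_0^1\!\iint|\Psi_r(U_r(z')-U_r(z))|^2\,q(r,\bar X_r,z,dz')\,\pi_r(dz)\,dr.$$
Since $\pi_rL_r|\Psi_rU_r|^2=0$ and $L_rU_r=-f_r$, the right side equals $2\int_0^1\pi_r\langle\Psi_rf_r,\Psi_rU_r\rangle\,dr$. This is (N3).

**The drift.** Insert (13) into (4). The function $s\mapsto P_{0,s}\varphi_s(\zeta_0^\varepsilon)-\mu_s^\varepsilon\varphi_s$ has $L^1$ norm $O(\varepsilon)=o(a)$, by (11). By Fubini's theorem, the last term of (13) contributes
$$a^{-1}\int_0^t(L_{r,\hat X_r}-L_{r,x^\varepsilon_r})k_r^\Psi(\zeta_r^\varepsilon)\,dr,\qquad\Psi_s=1_{s\le t}S(t-s),$$
to $\eta^\varepsilon(t)$. By (15) and (Q1), replacing $k_r^\Psi$ with $S(t-r)U_r$ costs at most $o(1)\|\eta^\varepsilon\|$. So $\eta^\varepsilon$ has the form required in Proposition 4, with
$$B^\varepsilon(s,v,z)=B_0^\varepsilon(s,v,z)+a^{-1}(L_{s,x_s^\varepsilon+a\hat v}-L_{s,x_s^\varepsilon})U_s(z).$$

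Fix $s$ and $v$, and put $x=x_s^\varepsilon$ and $x'=x+av$. For small $\varepsilon$ we have $\hat v=v$. Let $U^x$ be the function $U$ in (8) for $L=L_{s,x}$ and $\varphi=F(x,\cdot)$. By (8),
$$\frac{\bar F(s,x')-\bar F(s,x)}a=\pi_{s,x'}\Big[B_0^\varepsilon(s,v,\cdot)+\frac{L_{s,x'}-L_{s,x}}a\,U^x\Big].$$
As $\varepsilon\to0$, $\pi_{s,x'}\to\pi_s$ in total variation. Also $U^x\to U_s$ uniformly, by (Q1), (Q2) and dominated convergence. Hence $\pi_sB^\varepsilon(s,v,\cdot)\to D(s,v)$ for a.e. $s$. Proposition 4 and (12) prove part 1.

For part 2, the condition $\|x^\varepsilon-\bar X\|=o(a)$ is clearly sufficient. Conversely, the good rate function $\mathcal I$ vanishes only at $0$. So if both LDPs hold, both processes tend to $0$ in probability, and so does their deterministic difference $(x^\varepsilon-\bar X)/a$. ∎

### 4.3 Part 3

By (12), it suffices to prove $|b^\varepsilon(t)|\le K\varepsilon^{2\theta}$ uniformly in $t$. Fix $t$ and now put $\varphi_s=1_{[0,t]}(s)S(t-s)f_s$.

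For a function $y$ on $\mathbb R$, write $[y]_\delta=\|y_{\cdot+\delta}-y\|_{L^2(\mathbb R)}$. We use the operator, total variation or supremum norm on its values, as appropriate.

Let $\omega_\delta(s)=\sup_{y\in\mathcal K}|S(s+\delta)y-S(s)y|$. The mild equation and (R$_\theta$) give $|\bar X_{s+\delta}-\bar X_s|\le\omega_\delta(s)+K\delta^\theta$. Boundary intervals of length $\delta$ contribute only $K\delta^{1/2}$ to an $L^2$ norm. Therefore
$$[L]_\delta+[\pi]_\delta+[\varphi]_\delta\le K\delta^\theta,\qquad0<\delta\le1.\tag{16}$$

The generator is constant at negative times, so $\pi_s\bar P_{r,s}\to\bar\mu_s$ as $r\to-\infty$. Differentiating in $r$ and using $\pi_rL_r=0$ gives
$$\bar\mu_s-\pi_s=\varepsilon^{-1}\int_{-\infty}^s(\pi_s-\pi_r)L_r\bar P_{r,s}\,dr.$$
Since $\pi_s\varphi_s=0$, it follows that $b^\varepsilon(t)=\int_0^\infty\Delta_u(\varepsilon u)\,du$, where
$$\Delta_u(\delta)=\int_{\mathbb R}(\pi_s-\pi_{s-\delta})\psi_s^u\,ds,\qquad\psi_s^u=L_{s-\varepsilon u}\bar P_{s-\varepsilon u,s}\varphi_s.$$

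Generators annihilate constants, so (11) gives $\sup_z|\psi_s^u(z)|\le Ke^{-cu}1_{[0,1]}(s)$. By (9) and (11), for $|\phi|\le1$,
$$\operatorname{osc}\big((\bar P_{s-\varepsilon u+\delta,s+\delta}-\bar P_{s-\varepsilon u,s})\phi\big)\le Ke^{-cu}\int_0^u\|L_{s-\varepsilon v+\delta}-L_{s-\varepsilon v}\|\,dv.$$
Shift the three factors of $\psi^u$ one at a time, and use (11), (16) and Minkowski's inequality. This gives $[\psi^u]_\delta\le K_u\delta^\theta$, where $K_u=K(1+u)e^{-cu}$.

We finish with the second-difference argument behind Marchaud's inequality. A change of variables gives
$$2\Delta_u(\delta)-\Delta_u(2\delta)=\int_{\mathbb R}(\pi_s-\pi_{s-\delta})(\psi_s^u-\psi^u_{s+\delta})\,ds.$$
For $\delta\le1$, Cauchy–Schwarz bounds this by $KK_u\delta^{2\theta}$. The same bound holds for $\delta>1$, since $|\Delta_u|\le KK_u$. As $2\theta<1$, telescoping yields
$$|\Delta_u(\delta)|\le\sum_{j\ge0}2^{-j-1}\big|2\Delta_u(2^j\delta)-\Delta_u(2^{j+1}\delta)\big|\le KK_u\delta^{2\theta}.$$
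Take $\delta=\varepsilon u$ and integrate over $u$. This gives $|b^\varepsilon(t)|\le K\varepsilon^{2\theta}$. For $\theta=1/4$ the bound is $Ka/h=o(a)$. ∎

## 5. Proof of Theorem C

### 5.1 The range of scales

Let $n(dz)=c_1e^{-2\Lambda g(|z|)}dz$ on $E=\mathbb R$. Take $\Lambda$ large, and then $c_1$ small enough that
$$\int|z|e^{\Lambda g(|z|)}\,n(dz)\le\tfrac14.\tag{17}$$
Let $(s_i,z_i)$ be a Poisson process with intensity $ds\,n(dz)$. The process $\zeta$ starts at $0$. Away from $0$, it moves towards $0$ at unit speed. At $0$, it waits for the next time $s_i$ and then jumps to $z_i$. By the cycle formula, its invariant law $\pi$ is proportional to the unit mass at $0$ plus $n((|z|,\infty))\,dz$.

Take $H=\mathbb R$, $A=0$, $G=0$, $x_0=0$ and $F(x,z)=\operatorname{sign}z$. Then $\bar X=0$ and $D=0$.

*Condition (M) holds.* Drive two copies, started at $z$ and $z'$, by the same Poisson points. If $\max(|z|,|z'|)+\sum_{s_i\le t}|z_i|<t$, then both are at $0$ at some common time before $t$, and they agree from then on. Hence
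$$\beta(t)\le K\pi(|z|\ge t/2)+K\,\mathbb P\Big(\sum_{s_i\le t}|z_i|\ge t/2\Big).$$
By (17), $\pi(|z|\ge t/2)\le e^{-\Lambda g(t)/2}$. Also by (17), a point with $s_i\le t$ and $|z_i|>t$ occurs with probability at most $e^{-\Lambda g(t)}$.

For the remaining points, use the exponential Markov inequality with $\lambda=\Lambda g(t)/t$. It gives the bound
$$\exp\Big(-\frac{\lambda t}2+t\int_{|z|\le t}(e^{\lambda|z|}-1)\,n(dz)\Big)\le e^{-\lambda t/4}.$$
Thus $\beta(t)\le Ke^{-\Lambda g(t)/4}$, and (M) holds for large $\Lambda$. By Theorem A, (S) is sufficient.

*Condition (S) is necessary.* With $T=h/\sqrt\varepsilon$, we have $X_1^\varepsilon/a=T^{-1}\int_0^{1/\varepsilon}\operatorname{sign}\zeta_u\,du$. Fix $\rho\ge1$. For small $\varepsilon$, $\rho T+1\le1/\varepsilon$.

With probability at least $c\,n([\rho T,\infty))$, the first jump occurs before time $1$ and lands in $[\rho T,\infty)$. The part of the integral after the return to $0$ is conditionally symmetric. Therefore
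$$\mathbb P(X_1^\varepsilon/a\ge\rho)\ge ce^{-2\Lambda g(\rho T+1)}\ge ce^{-4\Lambda\rho g(T)}.$$
If (S) fails, then $g(T)\le Kh^2$ along a sequence. Along it, this probability is at least $ce^{-4\Lambda K\rho h^2}$. The exponent is linear in $\rho$, whereas $\inf\{\mathcal I(v):v(1)\ge\rho\}\ge c\rho^2$. For large $\rho$ this contradicts the LDP upper bound. ∎

### 5.2 The exponent $1/4$

Let $H=\ell^2(\mathbb N_+;\mathbb C)\oplus\mathbb R$, regarded as a real Hilbert space. With $\lambda_k=2\pi2^k$, put
$$S(t)(w,r)=\big((e^{i\lambda_kt}w_k)_k,\ r\big),\qquad x_0=\big((2^{-k\theta})_k,\ 0\big),\qquad\Upsilon(w,r)=c_1\operatorname{Re}\sum_k\frac{w_k}k.$$
Choose $c_1>0$ so small that the numbers $b_k=c_12^{-k\theta}/k$ satisfy $\sum b_k\le1/4$. Let $\phi$ be smooth and compactly supported, with $|\phi|\le1/2$ and $\phi(r)=r$ for $|r|\le1/4$.

Take $E=\{-1,1\}$. Let the rate from $-z$ to $z$ be $\frac12(1+z\phi(\Upsilon x))$, and let $F(x,z)=(0,z\phi(\Upsilon x))$ and $G=0$. The hypotheses of Theorem B hold, with $\bar F(t,x)=(0,\phi(\Upsilon x)^2)$.

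Condition (R$_\theta$) also holds. Indeed, $S$ is unitary, it fixes the values of $F$, and
$$|S(\delta)x_0-x_0|^2\le\sum_k2^{-2k\theta}\min(4,\lambda_k^2\delta^2)\le K\delta^{2\theta}.$$

The first component of the solution evolves freely. Hence $\Upsilon x_t^\varepsilon=\Upsilon\bar X_t=y(t):=\sum_kb_k\cos\lambda_kt$. The mean $m(t)$ of $\mu_t^\varepsilon$ solves $\varepsilon m'=y-m$, so
$$m(t)=\sum_kb_k\operatorname{Re}\frac{e^{i\lambda_kt}}{1+i\varepsilon\lambda_k}+O(e^{-t/\varepsilon}).$$
By Parseval's identity, the last coordinate of $x_1^\varepsilon-\bar X_1$ is
$$\int_0^1y\,(m-y)\,dt=-\frac12\sum_kb_k^2\,\frac{\varepsilon^2\lambda_k^2}{1+\varepsilon^2\lambda_k^2}+O(\varepsilon).$$
All terms of the sum are nonnegative. The term with $\varepsilon\lambda_k\in[1,2)$ is at least $c\,\varepsilon^{2\theta}/\log^2(1/\varepsilon)$, which dominates $O(\varepsilon)$. This proves the lower bound.

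If $h=\varepsilon^{-\gamma}$ with $0<\gamma<\frac12-2\theta$, it follows that $\|x^\varepsilon-\bar X\|/a\to\infty$. By Theorem B(1), $\|X^\varepsilon-x^\varepsilon\|/a\to0$ in probability. The last claim follows. ∎
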